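\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=1.05in,vmargin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathrm c\mathcal C}
\newcommand{\HD}{\mathcal H_D}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\IIo}{\mathring{\mathrm{II}}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\fp}{f.p.}

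\title[Rigidity and trace formulas for Steklov eigenvalues on forms]
{Full-spectrum rigidity and trace formulas for the Steklov problem on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the spectrum of Karpukhin's Dirichlet-to-Neumann operator on
$p$-forms with the square root of the boundary Hodge spectrum, in the
critical dimension $n=2p+2\geq4$. First, the two spectra coincide only for
a Euclidean ball, up to conformal changes fixing the boundary metric. We
prove this for all obstruction-flat metrics, which include the
conformally flat and conformally Einstein ones, and for all real-analytic
metrics. Nothing is assumed about the topology or the boundary. Second,
for every smooth metric, the spectra agree up to $O(k^{-\infty})$ if and
only if the conformal class is cylindrical to infinite order at the
boundary. Otherwise they determine the order and the $L^2$ norm of the
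first deviation. Third, we prove exact trace and determinant formulas,
which detect the middle cohomology. Fourth, Karpukhin's
Hersch--Payne--Schiffer inequality is sharp at every index among
Euclidean domains diffeomorphic to a ball.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M^n,g)$ be a compact, connected, oriented smooth Riemannian manifold
with boundary $\Sigma\neq\varnothing$. Write $i:\Sigma\to M$ for the
inclusion, $g_\Sigma=i^*g$, and $\nu$ for the outer unit normal. On a
surface, the Steklov problem
\[
  \Delta u=0\quad\text{in }M,\qquad \partial_\nu u=\sigma u\quad\text{on }\Sigma
\]
is closely tied to the operator $\sqrt{\Delta_\Sigma}$. The two spectra
satisfy the Hersch--Payne--Schiffer inequalities \cite{HPS}, and they
agree up to $O(k^{-\infty})$ \cite{Edward,GPPS}. For simply connected
planar domains they have the same regularized determinant \cite{EdwardWu},
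and by a theorem of Edward they coincide only for the disk \cite{Edward}.
See \cite{CGGS} for a survey.

Building on work of Belishev and Sharafutdinov \cite{BS}, Karpukhin
\cite{Karpukhin} proposed a higher-dimensional setting for this theory.
For $\varphi\in\Omega^p(\Sigma)$, solve
\begin{equation}\label{eq:extension}
  \Delta\omega=0,\qquad \delta\omega=0,\qquad i^*\omega=\varphi,
\end{equation}
and put $\Lambda\varphi=i^*\iota_\nu d\omega$. Throughout the paper,
\[
  p\geq1,\qquad n=2p+2,\qquad m=\dim\Sigma=2p+1 .
\]
In this dimension $\Lambda$ is unchanged when $g$ is replaced by
$e^{2u}g$ with $u|_\Sigma=0$. Let $D=(\delta_\Sigma d_\Sigma)^{1/2}$, and let
\[
  0\leq\sigma_1\leq\sigma_2\leq\cdots,\qquad 0\leq\mu_1\leq\mu_2\leq\cdots
\]
be the eigenvalues of $\Lambda$ and of $D$ on the space $\cC^p(\Sigma)$ of
coclosed $p$-forms, repeated according to multiplicity. Thus the $\mu_k^2$
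are the coclosed Hodge eigenvalues of $\Sigma$. If $I_p$ is the rank of
$i^*:H^p(M;\R)\to H^p(\Sigma;\R)$, Karpukhin's inequality
\cite[Theorem~2.11]{Karpukhin} reads
\begin{equation}\label{eq:HPS}
  \sigma_{\ell+I_p}\leq\mu_{I_p+b_{p+1}(M)+2\ell-1},\qquad \ell\geq1 .
\end{equation}
On a Euclidean ball $\Lambda=D$ \cite[Theorem~8.1]{Karpukhin}, so that
\begin{equation}\label{eq:equal}
  \sigma_k=\mu_k\qquad\text{for all }k\geq1 .
\end{equation}
On the unit ball the lowest eigenvalue is $p+1$, with multiplicity
$\binom{n}{p+1}$. This gives equality in \eqref{eq:HPS} for
$\ell\leq\frac12\binom n{p+1}$.

Karpukhin conjectured that these equalities characterize the ball. He also
conjectured that \eqref{eq:HPS} is sharp for every $\ell$, along manifolds
glued from equal Euclidean balls. Chen, Huang, and Liao \cite{CHL}
recently proved that $\Lambda$ is pseudodifferential, pointed out that
conformal changes refute the first conjecture, and proved sharpness using
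Riemannian manifolds with several boundary components. They left open
rigidity modulo conformal changes, and sharpness for Euclidean domains
with connected boundary.

\subsection{The questions}
Call $M$ a \emph{conformal ball} if it is isometric to a closed Euclidean
ball with a metric $e^{2u}g_E$, where $u=0$ on the boundary. We consider
four questions.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{Rigidity.} Does the full identity \eqref{eq:equal} force $M$
to be a conformal ball?
\item \emph{Asymptotics.} When is $\sigma_k-\mu_k=O(k^{-\infty})$, as it
always is on surfaces?
\item \emph{Topology.} The asymptotics depend only on a collar of
$\Sigma$. Do the two spectra also see the topology of the interior?
\item \emph{Euclidean sharpness.} Is \eqref{eq:HPS} sharp for domains in
$\R^n$ with connected boundary?
\end{enumerate}

\subsection{Main results}
A metric is \emph{obstruction-flat} if its Fefferman--Graham obstruction
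tensor vanishes \cite{GH}. For $n=4$ this is the Bach tensor. The
condition is conformally invariant. It holds for locally conformally flat
metrics, Einstein metrics, smooth compactifications of
Poincar\'e--Einstein metrics, and half conformally flat four-manifolds.

\begin{theorem}\label{thm:rigidity}
Suppose that $\sigma_k=\mu_k$ for all $k$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item Then $\Lambda=D$, the boundary is connected, and $b_{p+1}(M)=0$.
\item If $g$ is obstruction-flat, or real-analytic up to the boundary,
then $M$ is a conformal ball.
\end{enumerate}
Conversely, every conformal ball satisfies \eqref{eq:equal}.
\end{theorem}

The roundness of $\Sigma$ is part of the conclusion in (b). We have not
been able to prove (b) for arbitrary smooth metrics, and we do not
classify equality in \eqref{eq:HPS} over a finite range of indices.
Theorems~\ref{thm:jet} and~\ref{thm:trace} below hold for all smooth
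metrics.

The boundary spectrum is not needed if the boundary metric is normalized
in its conformal class. Write $\IIo$ for the trace-free second fundamental
form of $\Sigma$.

\begin{corollary}\label{cor:alone}
The Steklov spectrum $(\sigma_k)$ determines $\Vol(\Sigma)$ and
\begin{equation}\label{eq:invariant}
  \int_\Sigma\Bigl(\Scal_\Sigma-\frac{3(m-2)^2}{m+2}\,|\IIo|^2\Bigr).
\end{equation}
Suppose that it equals the Steklov spectrum of the unit ball. Assume
either that $\Sigma$ is connected and $g_\Sigma$ is a Yamabe minimizer, or
that $M$ is conformally diffeomorphic to the ball. Then $\Sigma$ is the
unit round sphere and $\Lambda=D$. If $g$ is obstruction-flat or
real-analytic up to the boundary, then $M$ is a conformal ball.
\end{corollary}

The second case extends Edward's theorem to every even dimension.

For question (ii) we need a normal form. By Lemma~\ref{lem:normal}, after
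a conformal change fixing $g_\Sigma$, the metric in boundary normal
coordinates is $ds^2+h_s$, where either $h_s=g_\Sigma+O(s^\infty)$ or
\begin{equation}\label{eq:normal}
  h_s=g_\Sigma+s^jK+O(s^{j+1}),\qquad j\geq1,\quad \tr K=0,\quad K\not\equiv0 .
\end{equation}
In the first case we put $j=\infty$. We have $j=1$ exactly when $\Sigma$ is
not totally umbilic, and then $|K|=2|\IIo|$. Let
\[
  Z(z)=\sum_{\sigma_k>0}\sigma_k^{-z}-\sum_{\mu_k>0}\mu_k^{-z},\qquad
  \kappa=\binom{2p-2}{p-1}\frac{\Vol(\mathbb S^{m-1})}{(2\pi)^m}.
\]
The function $Z$ extends meromorphically to $\mathbb C$.

\begin{theorem}\label{thm:jet}
One has $\sigma_k-\mu_k=O(k^{-\infty})$ if and only if $j=\infty$. If
$j<\infty$, the rightmost pole of $Z$ is $z=m-2j$, and
\begin{equation}\label{eq:residue}
  \Res_{z=m-2j}Z(z)=\kappa\,\frac{(m-2j)^2(j!)^2}{2^{2j+1}}\,
  \frac{(m-2)(m+1)}{(m-1)(m+2)}\int_\Sigma|K|^2>0 .
\end{equation}
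In particular, $\sigma_k-\mu_k$ is then not $o(\mu_k^{1-2j})$.
\end{theorem}

Thus $j$ and $\|K\|_{L^2}$ are determined by the two spectra. For example,
a Euclidean domain with connected boundary and $\sigma_k^2-\mu_k^2\to0$ has
umbilic boundary, and so is a ball.

Let $\HD$ and $\HN$ be the spaces of closed and coclosed $(p+1)$-forms on
$M$ whose tangential, respectively normal, part vanishes on $\Sigma$. Both
have dimension $b=b_{p+1}(M)$, and they meet only in $0$. Their principal
angles $\theta_1,\dots,\theta_b$ in $L^2(M)$ are therefore positive. These
are the Poincar\'e duality angles of DeTurck and Gluck; see
\cite{Shonkwiler}. Fix an orthonormal basis $\eta_1,\dots,\eta_b$ of $\HD$.
Negative powers of an operator are taken to be zero on its kernel, and
$\det'$ is the zeta-regularized product of the nonzero eigenvalues.

\begin{theorem}\label{thm:trace}
\textup{(a)} If $j=\infty$, then
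\begin{equation}\label{eq:trace}
  2\sum_{k\geq1}(\sigma_k-\mu_k)
  =\bigl\|\Lambda^{-1/2}(\Lambda-D)\bigr\|_{\mathrm{HS}}^2
   +\sum_{a=1}^b\|i^*\iota_\nu\eta_a\|_{L^2(\Sigma)}^2 .
\end{equation}
\textup{(b)} If the two spectra contain the same number of zeros, that is,
if $I_p=b_p(\Sigma)$, then
\begin{equation}\label{eq:det}
  {\det}'\Lambda\cdot\prod_{a=1}^b\cos\theta_a=e^{\mathcal A}\,{\det}'D .
\end{equation}
Here $\mathcal A$ is the integral over $\Sigma$ of a density depending only
on a finite jet of $g$, and $\mathcal A=0$ if $j\geq p+1$. In that case
$\det'\Lambda\geq\det'D$, with equality if and only if $b_{p+1}(M)=0$.
\end{theorem}

For instance, let $M^4$ have as its boundary an umbilic rational homology
sphere. Then the two spectra decide whether $b_2(M)=0$. If $b_2(M)=0$, the
Steklov determinant depends only on $g_\Sigma$.

\begin{theorem}\label{thm:sharp}
There is a sequence of smooth compact domains in $\R^{2p+2}$, each
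diffeomorphic to a ball and made of unit balls joined by thin necks, along
which $\sigma_k\to p+1$ and $\mu_k\to p+1$ for every $k$. Hence
\eqref{eq:HPS} is sharp at every index among Euclidean domains with
connected boundary.
\end{theorem}

\subsection{Method and relation to previous work}
The Hodge star exchanges the Dirichlet and Neumann data of a harmonic
field of middle degree. This gives an identity of Belishev and
Sharafutdinov \cite{BS}, whose finite-rank term Shonkwiler
\cite{Shonkwiler} related to the duality angles. Our main observation is
that, because of this identity, the first-order change of a spectral trace
from $D$ to $\Lambda$ is itself quadratic in $\Lambda-D$ and has a sign.
A single principal symbol then gives \eqref{eq:residue} for every $j$. We
find that symbol from a Riccati equation, in the manner of Lee and Uhlmann
\cite{LU}.

Girouard, Karpukhin, Levitin, and Polterovich \cite{GKLP} proved that
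$\sigma_k-\mu_k$ is bounded. For functions, low-order heat invariants and
residues have been used to recognize balls among domains in space forms
\cite{PS,Speciel,WangYun}. Formula \eqref{eq:trace} is a counterpart of
the inequality of Jollivet and Sharafutdinov \cite{JS} for the planar
Steklov zeta function at $-1$. Formula \eqref{eq:det} has two-dimensional
predecessors in \cite{EdwardWu,GG,KK}, the closest being that of Korikov
and Kokotov \cite{KK}. Kirsten and Lee \cite{KL} express the determinant
of a Dirichlet-to-Neumann operator on forms through interior
determinants.

Jin and Wang \cite{JinWang} prove boundary determination from the
\emph{operator} $\Lambda$, and global uniqueness for analytic metrics and
for metrics of harmonic curvature. In Theorem~\ref{thm:rigidity} only
eigenvalues are given, and there is no second compact manifold to compare
with. Instead we realize the semigroup $e^{-tD}$ as a conformal flow on
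$M$. We then show that this flow contracts $M$ to a point, by an argument
familiar from the Obata--Ferrand theorem; compare \cite{Schoen}. The
gluing of primitives in the proof of Theorem~\ref{thm:sharp} is in the
spirit of McGowan \cite{McGowan}.

Section~\ref{sec:prelim} contains the preliminaries.
Theorems~\ref{thm:jet} and~\ref{thm:trace} are proved in
Sections~\ref{sec:jet} and~\ref{sec:trace}. Section~\ref{sec:rigidity}
proves Theorem~\ref{thm:rigidity} and Corollary~\ref{cor:alone}, and
Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

Forms are complex-valued, and $\langle\cdot,\cdot\rangle$ is the $L^2$
product. We write $\Psi^r$ for the classical pseudodifferential operators
of order at most $r$ on $p$-forms over $\Sigma$, and $\sym_r$ for the
principal symbol. The sign $\equiv$ means equality modulo smoothing
operators. Let $\Pi$ and $P$ be the orthogonal projections onto coclosed
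and coexact $p$-forms. Then $\Pi\equiv P$, and their principal symbol is
the projection $\pi$ onto $\bigwedge^p\xi^\perp$.

\subsection{Harmonic fields}
A \emph{harmonic field} will mean a closed and coclosed $(p+1)$-form. This
notion and the $L^2$ norm of such forms are conformally invariant. A
harmonic field that vanishes on an open set, or whose full boundary value
vanishes on an open subset of $\Sigma$, is zero on the connected set where
it is defined. This follows from unique continuation \cite{AKS}, after
extension by zero in the second case.

For $\omega$ as in \eqref{eq:extension}, put $F_\varphi=d\omega$. We use
the following facts from \cite{Karpukhin,Schwarz}. The form $F_\varphi$ is
a harmonic field, and
\begin{equation}\label{eq:energy}
  \langle\Lambda\varphi,\varphi\rangle=\|F_\varphi\|^2
  =\min\{\|d\omega\|^2: i^*\omega=\varphi\}.
\end{equation}
The kernel of $\Lambda$ contains the exact forms, consists of closed forms,
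and meets $\cC^p(\Sigma)$ in dimension $I_p$. The space of harmonic fields
is the orthogonal sum
\begin{equation}\label{eq:Friedrichs}
  \mathcal E\oplus\HN,\qquad \mathcal E=\{F_\varphi:\varphi\in\Omega^p(\Sigma)\}.
\end{equation}

By \cite[Theorem~1.1]{CHL}, $\Lambda=\Pi\Lambda\Pi\in\Psi^1$ and
$\sym_1\Lambda=|\xi|\pi$. The same is true of $D=\Delta_\Sigma^{1/2}P$.
Hence
\[
  V:=\Lambda-D\in\Psi^0 .
\]
Adding $(\Id-\Pi)(\Id+\Delta_\Sigma)^{1/2}$ and the projection onto the
coclosed kernel makes $\Lambda$ and $D$ positive and elliptic. It follows
that $\Lambda^{-1},D^{-1}\in\Psi^{-1}$.

Let $\res$ be the Wodzicki residue; see \cite{Scott} for the facts we use.
It is a trace, it vanishes on operators of order less than $-m$, and
\[
  \res T=(2\pi)^{-m}\int_{S^*\Sigma}\tr\sym_{-m}T\qquad(T\in\Psi^{-m}).
\]
Seeley's theorem, applied to the two elliptic operators just described,
shows that $Z$ has at most simple poles at the integers, and that
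\begin{equation}\label{eq:Seeley}
  \Res_{z=-r}Z(z)=\res(\Lambda^r-D^r),\qquad r\in\mathbb Z .
\end{equation}

\subsection{The duality identity}
On $(p+1)$-forms let $\star$ be the Hodge star of $M$ if $p$ is odd, and
$\ii$ times the Hodge star if $p$ is even. It is a self-adjoint involution
which preserves harmonic fields and exchanges $\HD$ with $\HN$. For any
extension $\omega$ of $\varphi$, the form
\[
  C\varphi=i^*\iota_\nu\star d\omega
\]
equals $*_\Sigma d\varphi$ times a constant of modulus one. Green's formula
gives $\langle C i^*\omega,i^*\omega'\rangle=\langle\star d\omega,d\omega'\rangle$,
so $C$ is symmetric and $C^2=\delta_\Sigma d_\Sigma=D^2$. The operator
$S=CD^{-1}\in\Psi^0$ commutes with $D$ and satisfies $S^2=P$.

\begin{lemma}[cf.\ \cite{BS,Shonkwiler}]\label{lem:duality}
We have
\begin{equation}\label{eq:duality}
  \Lambda=C\Lambda^{-1}C+R,
\end{equation}
where $R$ is the nonnegative smoothing operator of finite rank defined by
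\[
  \langle R\varphi,\varphi\rangle=\sum_{a=1}^b|\langle F_\varphi,\eta_a\rangle|^2
  =\sum_{a=1}^b|\langle\varphi,i^*\iota_\nu\eta_a\rangle|^2 .
\]
If $b=0$, then $\star F_\varphi=F_{\Lambda^{-1}C\varphi}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Friedrichs}, $\star F_\varphi=F_\psi+\eta$ with $\eta\in\HN$.
Taking normal parts gives $C\varphi=\Lambda\psi$. So we may take
$\psi=\Lambda^{-1}C\varphi$, and
\[
  \langle\Lambda\varphi,\varphi\rangle=\|F_\psi\|^2+\|\eta\|^2
  =\langle\Lambda^{-1}C\varphi,C\varphi\rangle+\|\eta\|^2 .
\]
The forms $\star\eta_a$ are an orthonormal basis of $\HN$, whence
$\|\eta\|^2=\sum_a|\langle F_\varphi,\eta_a\rangle|^2$. Green's formula
gives the second expression for $R$.
\end{proof}

\subsection{A conformal normal form}

\begin{lemma}\label{lem:normal}
There is $u\in C^\infty(M)$ with $u|_\Sigma=0$ such that $e^{2u}g$, in its
own boundary normal coordinates, satisfies either
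$h_s=g_\Sigma+O(s^\infty)$ or \eqref{eq:normal}.
\end{lemma}

\begin{proof}
Suppose that $h_s=g_\Sigma+s^lK+O(s^{l+1})$, and rescale by $e^{2u_l}$ with
$u_l=f(x)s^l+O(s^{l+1})$. The distance to $\Sigma$ changes by $O(s^{l+1})$
and the foot point by $O(s^{l+2})$. So $K$ is replaced by $K+2fg_\Sigma$,
which is trace-free for a suitable $f$. Start with $l=1$, and pass to $l+1$
whenever the trace-free tensor so obtained is zero. If this never stops,
Borel's lemma provides $u\sim\sum_lu_l$, and the same computation gives
$h_s=g_\Sigma+O(s^\infty)$.
\end{proof}

\section{The boundary jet}\label{sec:jet}

In this section $g$ is in the normal form of Lemma~\ref{lem:normal}.

\subsection{The leading symbol of $\Lambda-D$}
For a symmetric endomorphism $A$, let $A^{[q]}$ be its extension to
$q$-forms as a derivation. Let $K_\xi$ be the restriction of $K$ to the
$2p$-dimensional space $\xi^\perp$, and let $\mathring K_\xi$ be the
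trace-free part of $K_\xi$.

\begin{proposition}\label{prop:symbol}
If $j=\infty$, then $V$ is smoothing. If $j<\infty$, then $V\in\Psi^{1-j}$
and
\begin{equation}\label{eq:symbol}
  v:=\sym_{1-j}V=-\frac{j!}{2^j}\,|\xi|^{1-j}\,\mathring K_\xi^{[p]}\,\pi .
\end{equation}
\end{proposition}

\begin{proof}
Let $M_s$ be $M$ with the collar $[0,s)\times\Sigma$ removed, and let
$\Lambda_s$ be its Dirichlet-to-Neumann operator. Let $G_s$ and $H_s$ be
the bundle maps that represent the $L^2(h_s)$ products of $p$-forms and of
$(p+1)$-forms in terms of the $L^2(g_\Sigma)$ products. The operator
$N_s=G_s\Lambda_s$ is symmetric in $L^2(g_\Sigma)$ and kills exact forms,
so $N_s=\Pi N_s\Pi$. It is a smooth family in $\Psi^1$. Indeed, the Schur
complement formula of \cite[\S3]{CHL} depends smoothly on the metric,
because the finite-dimensional kernel occurring there has constant
dimension.

Fix $s_0$, and solve \eqref{eq:extension} on $M_{s_0}$. In the collar write
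$d\omega=\beta(s)+ds\wedge e(s)$, and put $a(s)=\varphi+\int_{s_0}^se$.
Then $a(s)$ differs from the pullback of $\omega$ to $\partial M_s$ by an
exact form, so $G_se(s)=-N_sa(s)$. The equation $\delta d\omega=0$ gives
$(G_se)'=\delta_\Sigma H_s\beta$. Differentiating the first relation at
$s=s_0$, we obtain
\[
  N_s'=N_sG_s^{-1}N_s-\delta_\Sigma H_sd_\Sigma .
\]
For $W_s=N_s-D$ this becomes
\begin{equation}\label{eq:Riccati}
  W_s'=DW_s+W_sD+W_s^2+N_s(G_s^{-1}-\Id)N_s-\delta_\Sigma(H_s-\Id)d_\Sigma .
\end{equation}

Put $V_l=\partial_s^lW_s|_{s=0}$. Then $V_l=\Pi V_l\Pi\in\Psi^1$ and
$V_0=V$. The last two terms of \eqref{eq:Riccati} are $O(s^j)$, so
\[
  V_{l+1}=DV_l+V_lD+\sum_{a=0}^l\binom laV_aV_{l-a},\qquad 0\leq l<j .
\]
Suppose that $V\in\Psi^r$ with $r\leq0$. Since $2r+l<r+l+1$, induction on
$l$ gives
\begin{equation}\label{eq:ladder}
  V_l\in\Psi^{r+l},\qquad \sym_{r+l}V_l=(2|\xi|)^l\sym_rV
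\end{equation}
for all finite $l\leq j$. If $r+l>1$, this forces $\sym_rV=0$, because
$V_l\in\Psi^1$. Starting from $r=0$, we conclude that $V\in\Psi^{1-j}$, and
that $V$ is smoothing if $j=\infty$.

Let $j<\infty$. Since $K$ is trace-free,
\[
  G_s=\Id-s^jK^{[p]}+O(s^{j+1}),\qquad H_s=\Id-s^jK^{[p+1]}+O(s^{j+1}).
\]
Differentiate \eqref{eq:Riccati} $j$ times at $s=0$ and take symbols of
order two. Neither $V_{j+1}$ nor the products $V_aV_{j-a}\in\Psi^{2-j}$
contribute. For $|\xi|=1$, we get on $\bigwedge^p\xi^\perp$
\[
  2\sym_1V_j=-j!\,\bigl(\pi K^{[p]}\pi+\iota_{\xi^\sharp}K^{[p+1]}\xi\wedge\bigr)
  =-j!\,\bigl(2K_\xi^{[p]}+K(\xi,\xi)\bigr).
\]
Now $K(\xi,\xi)=-\tr K_\xi$ and
$\mathring K_\xi^{[p]}=K_\xi^{[p]}-\frac12\tr K_\xi$. Hence
$\sym_1V_j=-j!\,\mathring K_\xi^{[p]}\pi$, and \eqref{eq:ladder} gives
\eqref{eq:symbol}.
\end{proof}

\subsection{Positivity of the first residue}

\begin{proposition}\label{prop:res}
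Let $j<\infty$ and $r\in\mathbb Z$. If $r<2j-m$, then
$\res(\Lambda^r-D^r)=0$. If $r=2j-m$, then
\[
  \res(\Lambda^r-D^r)=\frac{r^2}{2}\,(2\pi)^{-m}\int_{S^*\Sigma}\tr v^2 .
\]
\end{proposition}

\begin{proof}
We work modulo smoothing operators with operators satisfying $T\equiv PTP$.
In this algebra $\Lambda$ and $D$ are invertible, and $D$ has scalar
principal symbol. By \eqref{eq:duality}, $S\Lambda S\equiv D\Lambda^{-1}D$.
Expanding $\Lambda^{-1}$ in powers of $V$ gives
\begin{equation}\label{eq:even}
  V+SVS=VD^{-1}V\mod\Psi^{1-3j}.
\end{equation}

Let $r\leq2j-m$. Put $J=(2\pi)^{-m}\int_{S^*\Sigma}\tr v^2$ if $r=2j-m$,
and $J=0$ otherwise. Since $S$ commutes with $D$, the operators $VD^{r-1}$
and $SVSD^{r-1}$ have the same residue. So \eqref{eq:even} yields
\[
  \res(VD^{r-1})=\tfrac12\res(VD^{-1}VD^{r-1})=\tfrac12J .
\]
Now expand $(D+V)^r-D^r$ in powers of $V$. By the trace property, the
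linear terms have total residue $r\res(VD^{r-1})=rJ/2$. The quadratic terms
have order $r-2j$ and total principal symbol
$\frac12r(r-1)|\xi|^{r-2}v^2$, so they contribute $r(r-1)J/2$. The
remainder has order $r-3j<-m$. The sum is $r^2J/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jet}]
Suppose that $j=\infty$. Then $V$ is smoothing. So for each $L$ there is $c$
such that $f_-(D)\leq\Lambda\leq f_+(D)$ on $\cC^p(\Sigma)$, where
$f_\pm(x)=x\pm c(1+x)^{-L}$. For large $k$, the $k$th eigenvalue of
$f_\pm(D)$ is $f_\pm(\mu_k)$. Since $\mu_k\asymp k^{1/m}$, the min--max
principle gives $\sigma_k-\mu_k=O(k^{-\infty})$.

Suppose that $j<\infty$. For a trace-free symmetric $A$ on $\R^{2p}$,
diagonalization gives $\tr(A^{[p]})^2=\binom{2p-2}{p-1}|A|^2$. For
$|\xi|=1$,
\[
  |\mathring K_\xi|^2=|K|^2-2|K\xi|^2+\frac{m-2}{m-1}K(\xi,\xi)^2 .
\]
The spherical means of $|K\xi|^2$ and $K(\xi,\xi)^2$ are $|K|^2/m$ and
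$2|K|^2/(m(m+2))$. The mean of $|\mathring K_\xi|^2$ is therefore
\[
  \frac{(m-2)(m+1)}{(m-1)(m+2)}\,|K|^2 .
\]
With \eqref{eq:Seeley}, \eqref{eq:symbol}, and
Proposition~\ref{prop:res}, this proves \eqref{eq:residue} and shows that
$Z$ has no pole further to the right. The residue is nonzero because $m$
is odd and $m\geq3$.

Finally, suppose that $\sigma_k-\mu_k=o(\mu_k^{1-2j})$. Then
$\sigma_k^{-z}-\mu_k^{-z}=o(\mu_k^{-\operatorname{Re}z-2j})$, locally
uniformly in $z$. The series for $Z$, summed term by term, converges for
$\operatorname{Re}z>m-2j$, and $(z-m+2j)Z(z)\to0$ as $z\downarrow m-2j$.
This contradicts \eqref{eq:residue}.
\end{proof}

\section{Trace and determinant formulas}\label{sec:trace}

\subsection{The trace formula}

\begin{proof}[Proof of Theorem~\ref{thm:trace}\textup{(a)}]
Here $V$ is smoothing, hence of trace class. The sum of the first $L$
eigenvalues of $D+tV$ on $\cC^p(\Sigma)$ is Lipschitz in $t$. Its derivative
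is almost everywhere $\Tr(E_L(t)V)$, where $E_L(t)$ projects onto the first
$L$ eigenforms. As $L\to\infty$, $E_L(t)\to\Id$ strongly. Dominated
convergence on $0\leq t\leq1$ gives
\[
  \sum_k(\sigma_k-\mu_k)=\Tr V .
\]
Coexact forms are orthogonal to $\ker\Lambda$, so
$\Lambda\Lambda^{-1}D=D=D\Lambda^{-1}\Lambda$. By \eqref{eq:duality},
\[
  V\Lambda^{-1}V=V+(D\Lambda^{-1}D-D)=V+S(C\Lambda^{-1}C-D)S=V+S(V-R)S .
\]
The operator $V-R=C\Lambda^{-1}C-D$ is unchanged by compression with
$P=S^2$. Taking traces, we get $\Tr(V\Lambda^{-1}V)=2\Tr V-\Tr R$, which is
\eqref{eq:trace}.
\end{proof}

\subsection{The determinant formula}
For a smooth family $A_t$ of positive elliptic operators of order one,
differentiation of the zeta function gives
\begin{equation}\label{eq:variation}
  \partial_t\log\det A_t=\fp_{z=0}\Tr(\dot A_tA_t^{-1-z}),
\end{equation}
where f.p.\ denotes the finite part. Also, if $T(z)$ is a holomorphic
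family of classical operators of order $r-z$, with $r\in\mathbb Z$, then
$z\Tr T(z)\to\res T(0)$ as $z\to0$; see \cite{Scott}.

\begin{proof}[Proof of Theorem~\ref{thm:trace}\textup{(b)}]
The hypothesis says that $\ker\Lambda$ is the whole space of closed forms.
So $\Lambda=P\Lambda P$, and $\Lambda$ is positive on coexact forms. Put
\[
  E=(\Id-P)(\Id+\Delta_\Sigma)^{1/2},\qquad Q=D+E,\qquad
  A_t=Q+tV,\qquad B_t=QA_t^{-1}Q .
\]
For $0\leq t\leq1$ the operators $A_t$ and $B_t$ are positive and elliptic,
with principal symbol $|\xi|\Id$. By \eqref{eq:variation},
\[
  \partial_t\log(\det A_t\det B_t)
  =\fp_{z=0}\Tr\bigl[VA_t^{-1}\bigl(A_t^{-z}-QB_t^{-z}Q^{-1}\bigr)\bigr].
\]
Both $A_t$ and $B_t$ agree with $Q$ modulo $\Psi^{1-j}$, so their complex
powers agree with $Q^{-z}$ up to order $-z-j$. The operator in square
brackets vanishes at $z=0$. It therefore equals $zT_t(z)$, where $T_t(z)$
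is holomorphic of order $-z-2j$. Define
\[
  \mathcal A=\frac12\int_0^1\res T_t(0)\,dt .
\]
This is computed from finitely many terms of the symbols of $\Lambda$, $D$,
and $E$, so it is local. It vanishes if $2j>m$, that is, if $j\geq p+1$.

We have $A_0=B_0=Q$, $A_1=\Lambda+E$, and $B_1=D\Lambda^{-1}D+E$. On
coexact forms, $S$ conjugates $D\Lambda^{-1}D$ to
$C\Lambda^{-1}C=\Lambda-R$. Integrating in $t$ gives
\[
  {\det}'\Lambda\cdot{\det}'(\Lambda-R)=e^{2\mathcal A}({\det}'D)^2 .
\]
Formula \eqref{eq:variation}, applied along $A_1-tR$, gives
$\det'(\Lambda-R)=\det'\Lambda\cdot\det(\Id-\Lambda^{-1}R)$.

Let $P_{\mathcal E}$, $P_D$, $P_N$ be the orthogonal projections of the
space of harmonic fields onto $\mathcal E$, $\HD$, $\HN$. The bijection
$\varphi\mapsto F_\varphi$ from coexact forms to $\mathcal E$ carries
$\Lambda^{-1}R$ to $P_{\mathcal E}P_DP_{\mathcal E}$. Since
$P_{\mathcal E}+P_N=\Id$,
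\[
  \det(\Id-\Lambda^{-1}R)={\det}_{\HD}(\Id-P_DP_{\mathcal E}P_D)
  ={\det}_{\HD}(P_DP_NP_D)=\prod_{a=1}^b\cos^2\theta_a .
\]
This proves \eqref{eq:det}. The last assertion follows because every
$\theta_a$ is positive.
\end{proof}

\section{Conformal rigidity}\label{sec:rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}\textup{(a)}]
Theorem~\ref{thm:jet} gives $j=\infty$, so both terms on the right of
\eqref{eq:trace} vanish. The range of $V$ is orthogonal to $\ker\Lambda$,
and hence $V=0$. Each $\eta_a$ would have zero boundary value, so $b=0$. If
$\Sigma$ were disconnected, take a nonzero coexact $\varphi$ supported on
one component. Both $d\varphi$ and $\Lambda\varphi=D\varphi$ vanish on any
other component. Then $F_\varphi=0$ by unique continuation, which
contradicts $d\varphi\neq0$.
\end{proof}

For the proof of (b), assume \eqref{eq:equal}, and assume that $g$ is
obstruction-flat or analytic. Let $\varphi_1,\varphi_2,\dots$ be an
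orthonormal basis of the coexact forms with
$C\varphi_k=\pm\tau_k\varphi_k$ and $\tau_k>0$. Put $F_k=F_{\varphi_k}$.
By part (a) and Lemma~\ref{lem:duality},
\begin{equation}\label{eq:selfdual}
  \Lambda\varphi_k=\tau_k\varphi_k,\qquad \star F_k=\pm F_k .
\end{equation}

\subsection{A conformal vector field near the boundary}
Call a conformal class \emph{locally analytic} if every point has a chart
in which some metric of the class is real-analytic. Harmonic fields are
analytic in such charts. By the extension theorem of Amores \cite{Amores},
germs of conformal Killing fields continue uniquely along every path. In
other words, they form a locally constant sheaf.

\begin{lemma}\label{lem:collar}
The conformal class of $M$ extends to a locally analytic class on an open
manifold $\widehat M\supset M$. There is a conformal Killing field $Y$ on a
neighborhood of $\Sigma$ with $Y|_\Sigma=-\nu$.
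\end{lemma}

\begin{proof}
Since $j=\infty$, the metric in normal form is $ds^2+g_\Sigma+O(s^\infty)$.

Suppose first that $g$ is obstruction-flat. Attach the product
$(-\infty,0]\times\Sigma$ to obtain a smooth Riemannian manifold
$\widehat M$. On the cylinder the obstruction tensor is translation
invariant, and by continuity it vanishes along $\Sigma$. So $\widehat M$ is
obstruction-flat.

Near any point, rescale the metric to be scalar-flat, using a positive
local solution of the conformal Laplace equation, and take harmonic
coordinates. By \cite[Theorem~2.1]{GH}, the obstruction tensor is then a
nonzero multiple of $(\nabla^*\nabla)^{n/2-1}\mathrm{Ric}$, plus terms with
fewer derivatives of the metric. Its vanishing is thus a quasilinear
elliptic system with analytic nonlinearity and principal part
$(g^{ab}\partial_a\partial_b)^{n/2}g_{kl}$. By \cite{Morrey} the metric is
analytic in these coordinates. The field $\partial_s$ on
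$(-\infty,0)\times\Sigma$ is now a section of a locally constant sheaf, so
it extends to $(-\infty,\epsilon)\times\Sigma$. This extension is $Y$.

Suppose next that $g$ is analytic up to the boundary, and let $\widehat M$
be a small analytic extension. By the standard prolongation, conformal
Killing fields are the parallel sections of an analytic linear connection
on a bundle of jets. The field $\partial_s$ of the normal form satisfies
the conformal Killing equation to infinite order along $\Sigma$. It thus
defines a smooth section $\mathbf y$ that is parallel to infinite order
along $\Sigma$. Radial transport of $\mathbf y(x)$ from a point
$x\in\Sigma$ gives an analytic section with the same Taylor series as
$\mathbf y$, and this section is therefore parallel. These local sections
agree with $\mathbf y$ along $\Sigma$, so they patch together to give $Y$.
\end{proof}

\subsection{Extension to the whole manifold}

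\begin{proposition}\label{prop:field}
The field $Y$ extends to a conformal Killing field on $M$, and
\begin{equation}\label{eq:Lie}
  \Lie_YF_k=-\tau_kF_k\qquad\text{for all }k .
\end{equation}
\end{proposition}

\begin{proof}
In the middle degree, the Lie derivative along a conformal Killing field
commutes with $\star$. By \eqref{eq:selfdual}, $\Lie_YF_k+\tau_kF_k$ is
therefore a closed eigenform of $\star$ on a collar, and in particular a
harmonic field. By Cartan's formula, its pullback to $\Sigma$ is
\[
  -d\Lambda\varphi_k+\tau_kd\varphi_k=0 .
\]
Since $\star$ exchanges tangential and normal parts, its full boundary
value is zero. So \eqref{eq:Lie} holds on the collar. By unique
continuation it persists when $Y$ is continued along a path in the interior
of $M$.

It remains to show that the continuation does not depend on the path. Two
continuations to the same point differ by a conformal Killing germ $X$ with
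$\Lie_XF_k=0$ for all $k$. Continue $X$ through the interior to a
neighborhood $O\subset\widehat M$ of a boundary point. These identities
again persist. On $O\cap\Sigma$ write $X=f\nu+X^\top$. Pulling them back
gives
\[
  d\bigl(fD\varphi+\iota_{X^\top}d\varphi\bigr)=0\qquad\text{on }O\cap\Sigma
\]
for $\varphi=\varphi_k$. This is trivially true for closed $\varphi$, so by
density it holds for every $\varphi\in\Omega^p(\Sigma)$. The principal
symbol must then vanish:
\[
  \bigl(f|\xi|+\ii\,\xi(X^\top)\bigr)\,\xi\wedge\alpha=0
  \qquad\text{for all }\alpha\in\textstyle\bigwedge^p\xi^\perp .
\]
As $X$ is real, $X=0$ on $O\cap\Sigma$. A conformal Killing field that
vanishes on a hypersurface is zero, so the two continuations agree.
\end{proof}

\subsection{The flow contracts to a point}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}\textup{(b)}]
Since $Y$ points inward along $\Sigma$, its flow consists of conformal
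embeddings $\phi_t:M\to M$ for $t\geq0$. The images decrease with $t$ and
lie in the interior for $t>0$.

The sets $\phi_l(M)\setminus\phi_{l+1}(M)$, $l=0,1,\dots$, are disjoint and
conformally equivalent. The integral of $|\mathrm{Weyl}|^{n/2}$ is
conformally invariant and finite on $M$, so it vanishes on each of these
sets. By local analyticity, $M$ is locally conformally flat.

By \eqref{eq:Lie} and conformal invariance,
\[
  \int_{\phi_t(M)}|F_1|^2=\int_M|\phi_t^*F_1|^2=e^{-2\tau_1t}\|F_1\|^2\longrightarrow0 .
\]
The zero set of the locally analytic form $F_1\not\equiv0$ has measure
zero. Hence $\Vol\phi_t(M)\to0$.

Choose a metric $g_1=w^{4/(n-2)}g$ of negative scalar curvature. It suffices
to solve $(\Delta+A)w=0$, $w|_\Sigma=1$, with a large constant $A$, where
$\Delta\geq0$. Write $\phi_t^*g_1=w_t^{4/(n-2)}g_1$. This metric also has
negative scalar curvature, so $w_t$ is a positive subsolution of the
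conformal Laplacian of $g_1$. The local maximum principle gives
\[
  \sup_{\phi_1(M)}w_t\leq c\,\|w_t\|_{L^{2n/(n-2)}(M,g_1)}
  =c\,\bigl(\Vol_{g_1}\phi_t(M)\bigr)^{(n-2)/2n}\longrightarrow0 .
\]
So the diameter of $\phi_{t+1}(M)$ tends to zero, and the images shrink to
an interior point. For large $t$, the image $\phi_t(M)$ lies in a
conformally flat chart around this point. Thus $M$ embeds conformally in
$\R^n$.

The boundary of the image is connected, and it is totally umbilic because
$j>1$. It is therefore a round sphere, and the image is a ball. Since
$j=\infty$, the product $\R\times\Sigma$ has vanishing Weyl tensor. So
$g_\Sigma$ has constant curvature, and $\Sigma$ is isometric to a round
sphere. By Liouville's theorem, the embedding becomes isometric on $\Sigma$
after composition with a M\"obius transformation of the ball and a
dilation. Hence $M$ is a conformal ball.

The converse follows from $\Lambda=D$ on the ball and the conformal
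invariance of $\Lambda$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:alone}}
By Patodi's formula \cite{Patodi}, the heat trace on $q$-forms of $\Sigma$
is
\[
  (4\pi t)^{-m/2}\Bigl[\binom mq\Vol(\Sigma)
  +t\Bigl(\frac16\binom mq-\binom{m-2}{q-1}\Bigr)\int_\Sigma\Scal_\Sigma+O(t^2)\Bigr].
\]
Up to an additive constant, the heat trace on coexact $p$-forms is the sum
of these traces over $q\leq p$ with signs $(-1)^{p-q}$. Its two
coefficients are $\binom{2p}{p}$ and
\[
  \frac16\binom{2p}{p}-\binom{2p-2}{p-1}=-\frac{m+1}{3(m-1)}\binom{2p-2}{p-1}.
\]
By the Mellin transform, the residue of $\sum\mu_k^{-z}$ at $z=m$ is a
positive multiple of $\Vol(\Sigma)$, and its residue at $z=m-2$ is
\[
  -\kappa\,\frac{(m-2)(m+1)}{6(m-1)}\int_\Sigma\Scal_\Sigma .
\]
By Theorem~\ref{thm:jet}, $Z$ is regular at $z=m$, and its residue at
$z=m-2$ is
\[
  \kappa\,\frac{(m-2)^3(m+1)}{2(m-1)(m+2)}\int_\Sigma|\IIo|^2 .
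\]
Adding, we see that the residues of $\sum\sigma_k^{-z}$ determine
$\Vol(\Sigma)$ and \eqref{eq:invariant}.

If the spectrum is that of the unit ball, it follows that
$\Vol(\Sigma)=\Vol(\mathbb S^m)$ and
\begin{equation}\label{eq:scal}
  \int_\Sigma\Scal_\Sigma\geq m(m-1)\Vol(\mathbb S^m),
\end{equation}
with equality exactly when $\Sigma$ is umbilic. If $M$ is conformally
diffeomorphic to the ball, then equality holds, and $g_\Sigma$ is a Yamabe
minimizer in the round conformal class. So in both cases $g_\Sigma$ is a
Yamabe minimizer. By \eqref{eq:scal}, its Yamabe constant is at least that
of the sphere. The theorems of Aubin, Schoen, and Obata \cite{LP} then show
that $\Sigma$ is the unit round sphere. Hence \eqref{eq:equal} holds, and
Theorem~\ref{thm:rigidity} applies. \qed

\section{Sharpness for Euclidean domains}\label{sec:sharp}

\subsection{The domains}
Write $x=(x',x_n)$. Let $\Omega_0$ be a smooth rotationally symmetric
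domain obtained by joining the two half-spaces $\{|x_n|\geq1\}$ by a solid
neck inside $\{|x'|<1\}$. Fix a compact smooth subdomain
$U\subset\Omega_0$, diffeomorphic to a ball, whose boundary contains
$T=\partial\Omega_0\cap\{|x'|\leq3\}$.

Place $N$ unit balls $B_1,\dots,B_N$ along the $x_n$-axis, with gaps of
length $2\epsilon$. With the origin at the midpoint of a gap, the map
\[
  (x',x_n)\longmapsto
  \Bigl(\epsilon x',\ x_n\bigl(\epsilon+1-\sqrt{1-\epsilon^2|x'|^2}\,\bigr)\Bigr)
\]
sends the planes $x_n=\pm1$ locally onto the two adjacent spheres. After
division by $\epsilon$, it tends smoothly to the identity on compact sets.
Use this map to insert a neck into each gap. The resulting domain
$\Omega_\epsilon$ is smooth and diffeomorphic to a ball. Let $U_\epsilon$
and $T_\epsilon$ denote the images of $U$ and $T$ at a given neck.
Constants $c$ below may depend on $N$, but not on $\epsilon$.

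\subsection{The two estimates}

\begin{proposition}\label{prop:lower}
$\sigma_1(\Omega_\epsilon)\geq p+1-c\epsilon$.
\end{proposition}

\begin{proof}
Let $\omega$ be a $p$-form on $\Omega_\epsilon$ with coclosed trace
$\varphi$ and $\|d\omega\|\leq1$. Let $\psi_a$ be the coexact part of the
pullback of $\omega$ to the whole sphere $\partial B_a$. By
\eqref{eq:energy} on the balls, $\sum_a\langle D\psi_a,\psi_a\rangle\leq1$.
Hence
\[
  \sum_a\|\psi_a\|^2\leq\frac1{p+1}.
\]
Moreover, $\psi_a$ is bounded in $H^{1/2}\subset L^{2m/(m-1)}$. By
H\"older's inequality, its squared $L^2$ norm on a cap of radius
$4\epsilon$ is at most $c\epsilon$.

The first Steklov eigenvalue of $U$ on coclosed $p$-forms is positive. By
scaling, there is a $p$-form $\psi_0$ on $T_\epsilon$ with
$d\psi_0=d\varphi$ and $\|\psi_0\|^2\leq c\epsilon$. The part of
$T_\epsilon$ where $2\epsilon\leq|x'|\leq3\epsilon$ consists of two annuli,
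each lying on a sphere $\partial B_a$. They are homotopy equivalent to
$\mathbb S^{2p}$, so they have no cohomology in degree $p$. On each of them
the closed form $\psi_a-\psi_0$ therefore equals $d\gamma$, where by scaling
\[
  \|\gamma\|^2\leq c\epsilon^2\|\psi_a-\psi_0\|^2\leq c\epsilon^3 .
\]

Let $\chi$ increase from $0$ to $1$ across the annulus, with
$|d\chi|\leq c/\epsilon$. Define $\psi$ on $\partial\Omega_\epsilon$ to be
$\psi_0$ on each neck, $\psi_0+d(\chi\gamma)$ on the annuli, and $\psi_a$
elsewhere. Then $d\psi=d\varphi$ and $\|\psi\|^2\leq(p+1)^{-1}+c\epsilon$.
Since $H^p(\partial\Omega_\epsilon)=0$, the form $\psi-\varphi$ is exact,
so $\|\varphi\|\leq\|\psi\|$. The claim follows from \eqref{eq:energy}.
\end{proof}

\begin{proposition}\label{prop:upper}
With $L=N\binom n{p+1}$, we have
$\limsup_{\epsilon\to0}\mu_L(\partial\Omega_\epsilon)\leq p+1$.
\end{proposition}

\begin{proof}
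Let $\alpha$ be a unit vector in the $L$-dimensional sum of the first
coexact eigenspaces of the spheres, so that $\delta d\alpha=(p+1)^2\alpha$.
Choose a cutoff $\chi$ on the spheres which vanishes on the caps of radius
$2\epsilon$ at the necks, equals $1$ outside the caps of radius
$3\epsilon$, and has $\|d\chi\|^2\leq c\epsilon^{m-2}$. Regard $\chi\alpha$
and $\beta=\delta(\chi\,d\alpha)$ as forms on $\partial\Omega_\epsilon$.
Since $\beta$ is coexact, we have, uniformly in $\alpha$,
\[
  \|P(\chi\alpha)\|\geq\frac{|\langle\chi\alpha,\beta\rangle|}{\|\beta\|}\longrightarrow1,
  \qquad
  \|dP(\chi\alpha)\|=\|d(\chi\alpha)\|\longrightarrow p+1 .
\]
Apply the min--max principle to the forms $P(\chi\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $\Omega_\epsilon$ we have $I_p=b_{p+1}=0$. By \eqref{eq:HPS}, both
$\sigma_k$ and $\mu_k$ lie in $[\sigma_1,\mu_L]$ whenever $2k-1\leq L$. By
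Propositions~\ref{prop:lower} and~\ref{prop:upper}, we can choose
$\epsilon=\epsilon(N)$ so that this interval lies within $1/N$ of $p+1$.
Now let $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amores} A.~M. Amores, \emph{Vector fields of a finite type
$G$-structure}, J. Differential Geom. \textbf{14} (1979), 1--6.

\bibitem{AKS} N.~Aronszajn, A.~Krzywicki, and J.~Szarski, \emph{A unique
continuation theorem for exterior differential forms on Riemannian
manifolds}, Ark. Mat. \textbf{4} (1962), 417--453.

\bibitem{BS} M.~Belishev and V.~Sharafutdinov, \emph{Dirichlet to Neumann
operator on differential forms}, Bull. Sci. Math. \textbf{132} (2008),
128--145.

\bibitem{CHL} D.~Chen, G.~Huang, and T.~Liao, \emph{Pseudodifferential
structure, rigidity, and sharpness for the Steklov problem on differential
forms}, arXiv preprint, October 2026.

\bibitem{CGGS} B.~Colbois, A.~Girouard, C.~Gordon, and D.~Sher, \emph{Some
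recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut.
\textbf{37} (2024), 1--161.

\bibitem{Edward} J.~Edward, \emph{An inverse spectral result for the Neumann
operator on planar domains}, J. Funct. Anal. \textbf{111} (1993), 312--322.

\bibitem{EdwardWu} J.~Edward and S.~Wu, \emph{Determinant of the Neumann
operator on smooth Jordan curves}, Proc. Amer. Math. Soc. \textbf{111}
(1991), 357--363.

\bibitem{GKLP} A.~Girouard, M.~Karpukhin, M.~Levitin, and I.~Polterovich,
\emph{The Dirichlet-to-Neumann map, the boundary Laplacian, and
H\"ormander's rediscovered manuscript}, J. Spectr. Theory \textbf{12}
(2022), 195--225.

\bibitem{GPPS} A.~Girouard, L.~Parnovski, I.~Polterovich, and D.~Sher,
\emph{The Steklov spectrum of surfaces: asymptotics and invariants}, Math.
Proc. Cambridge Philos. Soc. \textbf{157} (2014), 379--389.

\bibitem{GH} C.~R. Graham and K.~Hirachi, \emph{The ambient obstruction
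tensor and $Q$-curvature}, in: AdS/CFT correspondence: Einstein metrics and
their conformal boundaries, Eur. Math. Soc., 2005, 59--71.

\bibitem{GG} C.~Guillarmou and L.~Guillop\'e, \emph{The determinant of the
Dirichlet-to-Neumann map for surfaces with boundary}, Int. Math. Res. Not.
(2007), rnm099.

\bibitem{HPS} J.~Hersch, L.~E. Payne, and M.~M. Schiffer, \emph{Some
inequalities for Stekloff eigenvalues}, Arch. Rational Mech. Anal.
\textbf{57} (1975), 99--114.

\bibitem{JinWang} Y.~Jin and Z.~Wang, \emph{A geometric Calder\'on problem
for differential forms}, arXiv:2611.24903.

\bibitem{JS} A.~Jollivet and V.~Sharafutdinov, \emph{An inequality for the
Steklov spectral zeta function of a planar domain}, J. Spectr. Theory
\textbf{8} (2018), 271--296.

\bibitem{Karpukhin} M.~Karpukhin, \emph{The Steklov problem on differential
forms}, Canad. J. Math. \textbf{71} (2019), 417--435.

\bibitem{KL} K.~Kirsten and Y.~Lee, \emph{The zeta-determinant of the
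Dirichlet-to-Neumann operator of the Steklov problem on forms},
arXiv:2404.14562.

\bibitem{KK} D.~Korikov and A.~Kokotov, \emph{The determinant of the
Dirichlet-to-Neumann map for a surface with boundary and periods of
holomorphic differentials on its double}, arXiv:2608.09737.

\bibitem{LP} J.~M. Lee and T.~H. Parker, \emph{The Yamabe problem}, Bull.
Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{LU} J.~M. Lee and G.~Uhlmann, \emph{Determining anisotropic
real-analytic conductivities by boundary measurements}, Comm. Pure Appl.
Math. \textbf{42} (1989), 1097--1112.

\bibitem{McGowan} J.~McGowan, \emph{The $p$-spectrum of the Laplacian on
compact hyperbolic three manifolds}, Math. Ann. \textbf{297} (1993),
725--745.

\bibitem{Morrey} C.~B. Morrey, \emph{On the analyticity of the solutions of
analytic non-linear elliptic systems of partial differential equations,
I}, Amer. J. Math. \textbf{80} (1958), 198--218.

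\bibitem{Patodi} V.~K. Patodi, \emph{Curvature and the fundamental solution
of the heat operator}, J. Indian Math. Soc. \textbf{34} (1970), 269--285.

\bibitem{PS} I.~Polterovich and D.~Sher, \emph{Heat invariants of the
Steklov problem}, J. Geom. Anal. \textbf{25} (2015), 924--950.

\bibitem{Schoen} R.~Schoen, \emph{On the conformal and CR automorphism
groups}, Geom. Funct. Anal. \textbf{5} (1995), 464--481.

\bibitem{Schwarz} G.~Schwarz, \emph{Hodge decomposition: a method for
solving boundary value problems}, Lecture Notes in Math. 1607, Springer,
1995.

\bibitem{Scott} S.~Scott, \emph{Traces and determinants of
pseudodifferential operators}, Oxford University Press, 2010.

\bibitem{Shonkwiler} C.~Shonkwiler, \emph{Poincar\'e duality angles for
Riemannian manifolds with boundary}, arXiv:0909.1967.

\bibitem{Speciel} R.~Speciel, \emph{Geometric rigidity from the
Dirichlet-to-Neumann operator}, arXiv:2608.05577.

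\bibitem{WangYun} Z.~Wang and H.~Yun, \emph{Steklov spectral uniqueness of
geodesic balls in 3-dimensional space forms via Guillemin--Wodzicki
residues}, arXiv:2608.11874.

\end{thebibliography}

\end{document}
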